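\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HAM}{\mathtt{HAM}}
\newcommand{\PM}{\mathtt{PM}}
\newcommand{\tG}{\widetilde G}
\newcommand{\two}{\mathbf 2}

\title[Hamiltonian Cycles in the Semi-Random Graph Process]{Hamiltonian Cycles in the Semi-Random Graph Process via Matchings with Random Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the semi-random graph process a player builds a graph on $n$ vertices, one edge per round. One end of each edge is uniformly random, and the player picks the other. We ask how many rounds are needed to build a Hamiltonian cycle with high probability.

We give a strategy that succeeds in fewer than $1.6n$ rounds, and we show that no strategy succeeds in $1.34n$ rounds. The best earlier bounds were $1.81696n$ and $1.26575n$, so the gap between the constants drops from $0.55121$ to less than $0.26$. Both proofs follow the expected size of a maximum $2$-matching after the vertex capacities have been lowered at random. The same method raises the lower bound for perfect matchings from $0.93261n$ to $(1-o(1))n$.
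\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}\label{sec:defs}
The \textbf{semi-random graph process}, proposed by Michaeli and first studied in~\cite{BHK}, is a game for one player on the vertex set $[n]$. The graph is initially empty. In each round a vertex $u$, the \textbf{square}, is drawn uniformly and independently of the past. Having seen $u$, the player names a vertex $v$, the \textbf{circle}, and the edge $uv$ is added. A \textbf{strategy} is a possibly randomized rule for choosing the circles. We discard loops and repeated edges, so all graphs are simple.

For an increasing property $\mathcal P$, let $\tau_{\mathcal P}(q,n)$ be the least number of rounds in which some strategy achieves $\mathcal P$ with probability at least $q$, and put
\[
\tau_{\mathcal P}=\lim_{q\to1^-}\limsup_{n\to\infty}\frac{\tau_{\mathcal P}(q,n)}{n}.
\]
We write $\HAM$ and $\PM$ for containing a Hamiltonian cycle and a perfect matching. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

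We let the rounds take place at the points of a Poisson process of rate $n$, and write $G_t$ for the graph at \textbf{time} $t$. Each vertex then receives squares at rate $1$, and a.a.s.\ $tn+o(n)$ rounds are played by time $t$. The \textbf{drift} of a process is its conditional expected rate of change. Our processes are piecewise smooth between rounds and have jumps of size $O(1)$. Such a process differs from the integral of its drift by a martingale of variance $O(n)$. By Doob's inequality, this martingale is a.a.s.\ $o(n)$ uniformly on any bounded time interval. We use this fact throughout.

\subsection{Main Results}
The best known bounds for Hamiltonian cycles are $1.26575\le\tau_{\HAM}\le1.81696$. The lower bound is due to Gao, MacRury and Pra\l at~\cite{GMP}, and the upper bound to Frieze, Gao, MacRury, Pra\l at and Sorkin~\cite{FGMPS}. We improve both.

\begin{theorem}\label{thm:upper}
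$\tau_{\HAM}<1.6$.
\end{theorem}

The strategies in \cite{GMP,FS,FGMPS} grow one long path by short augmentations. Ours commits to no edge until the very end, and its analysis takes augmenting paths of every length into account. The numerical input consists of a few values of elementary functions and the one-dimensional integrals listed in Appendix~\ref{app:num}.

\begin{theorem}\label{thm:lower}
Let $r^*\approx0.912$ be the positive root of $1.21e^r=2.1+r$, and let
\[
\beta=\frac15+1.21\int_0^{r^*}\frac{e^r}{1.1+r}\,dr>1.34 .
\]
For every $T<\beta$ and every strategy, a.a.s.\ the graph obtained after $Tn$ rounds has no spanning $2$-regular subgraph. In particular, $\tau_{\HAM}\ge\beta$.
\end{theorem}

This also improves the lower bound $1.26575$ for triangle factors noted in~\cite{PS}. With capacity one in place of two, the same argument gives the following.

\begin{theorem}\label{thm:pm}
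$\tau_{\PM}\ge1$.
\end{theorem}

We do not determine $\tau_{\HAM}$; see Section~\ref{sec:conclusion}.

\subsection{Previous Results}
It was shown in~\cite{BHK} that minimum degree $2$ takes $(\ln2+\ln(1+\ln2)+o(1))n$ rounds, which gives $\tau_{\HAM}\ge1.21973$. The same paper obtained $\tau_{\HAM}\le3$ from the Hamiltonicity of the $3$-out graph~\cite{BF}. The upper bound was lowered to $2.61135$ in~\cite{GKMP}, subject to a numerically supported claim about an optimization problem. It was then lowered to $2.01678$ in~\cite{GMP}, to $1.85$ in~\cite{FS}, and to $1.81696$ in~\cite{FGMPS}. For perfect matchings, $0.93261\le\tau_{\PM}\le1.20524$ was proved in~\cite{GMPpm}. Both properties have sharp thresholds~\cite{MS}.

We use several existing ideas. Our first stage is the minimum-degree strategy of~\cite{BHK}, and our last stage ends with the clean-up lemma of~\cite{GMP}. The use of two adjacent squares in Lemma~\ref{lem:speed}(iii) is a form of the path augmentation of~\cite{GMP}. Trading real edges for independent artificial ones is in the spirit of the interpolation method for sparse random graphs (see, for example,~\cite{BGT}). The local calculation in Appendix~\ref{app:leaves} is a truncation of the cavity recursion for $b$-matchings~\cite{Salez}.

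\section{Proof of Theorem~\ref{thm:upper}}

\subsection{Algorithmic Preliminaries}\label{sec:prelim}
Let $H$ be a graph with \textbf{capacities} $c:V(H)\to\{0,1,2\}$. A \textbf{$c$-matching} is a set $M$ of edges with $\deg_M(a)\le c(a)$ for every vertex $a$. The largest size of a $c$-matching is $\nu(H,c)$, and $\two$ denotes the constant capacity $2$. The \textbf{slack} of $M$ at $a$ is $s_M(a)=c(a)-\deg_M(a)$. A vertex $a$ is \textbf{free} if some maximum $c$-matching has positive slack at $a$. Equivalently, $c(a)\ge1$ and lowering $c(a)$ by one does not change $\nu$.

We need two classical exchange properties; the first goes back to~\cite{MD}. They are proved in Appendix~\ref{app:proofs}.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $H$ be bipartite and let $M$ be a maximum $c$-matching.
\begin{enumerate}
\item[(a)] If $M'$ is another maximum $c$-matching, then some maximum $c$-matching has the slack of $M$ on the first side and the slack of $M'$ on the second.
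\item[(b)] Let $c'$ be obtained by lowering $c(a)$ by one. Then there is a maximum $c'$-matching whose slack differs from $s_M$ at a single vertex. If $a$ is free, the slack drops by one at a vertex on the side of $a$. Otherwise, it rises by one at a vertex on the other side.
\end{enumerate}
\end{lemma}

For a graph $G$ on $[n]$, let $\tG$ be its bipartite double cover. It has vertices $v^+,v^-$ for $v\in[n]$, and edges $u^+v^-,u^-v^+$ for $uv\in E(G)$. Give the $2n$ vertices $a$ of $\tG$ independent Poisson variables $\Pi(a)$ of mean $r$, and let $c_r(a)=\max\{2-\Pi(a),0\}$. Define
\[
\Psi(G,c)=\nu(\tG,c)+\sum_a(2-c(a)),\qquad \Phi(G,r)=\E\,\Psi(G,c_r).
\]
Thus $\Psi(G,c_r)$ is the size of a maximum $\two$-matching once $\Pi(a)$ \textbf{pendant edges} have been attached to each $a$, and $\Phi(G,0)=\nu(\tG,\two)$. The pendant edges exist only in the analysis.

Adding an edge to $G$ raises $\Phi$ by an amount in $[0,2]$. Lowering $c(a)$ by one raises $\Psi$ by $1$ if $a$ is free, and leaves it unchanged otherwise. Hence
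\begin{equation}\label{eq:deriv}
\partial_r\Phi(G,r)=\E\,\big|\{a: a\text{ is free for }c_r\}\big|\in[0,2n].
\end{equation}

We describe the choice of a circle by a \textbf{weight} $w:[n]\to\{0,1,2\}$, and write $|w|=\sum_vw(v)$. Let
\[
f^{\pm}(c)=\max_M\sum_{v}\min\{w(v),s_M(v^{\pm})\},
\]
where $M$ ranges over the maximum $c$-matchings of $\tG$. By symmetry $\E f^+(c_r)=\E f^-(c_r)$. The \textbf{speed} of $w$ is $\sigma(w,r)=\E f^{\pm}(c_r)/|w|$.

\begin{lemma}[Trend]\label{lem:trend}
Suppose that $G$ has at most $2n$ edges and $|w|\ge n^{2/3}$. Let $u$ be uniform, and let $v$ be chosen independently with probability $w(v)/|w|$. Then, uniformly in $r\geq 0$,
\[
n\,\E\big[\Phi(G+uv,r)-\Phi(G,r)\big]\ge\sigma(w,r)\,\partial_r\Phi(G,r)-O(n^{5/6}).
\]
\end{lemma}

\begin{proof}
Fix $c=c_r$, and let $F^\pm$ be the number of free vertices on the $\pm$ side. By Lemma~\ref{lem:exchange}(a), a single maximum $c$-matching $M$ attains both $f^+$ and $f^-$.

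Fix $u$. If $u^+$ is free, apply Lemma~\ref{lem:exchange}(b) to it and then restore its capacity. This gives a maximum $c$-matching with positive slack at $u^+$. At most one vertex has lost slack, and the $-$ side is unaffected. Do the same for $u^-$ if it is free.

Exclude the cases in which $v=u$, or $uv\in E(G)$, or a copy of $v$ has just lost slack. These have total probability $O(1/|w|)$. In every other case we can add $u^+v^-$ if $u^+$ is free and $s_M(v^-)>0$. We can also add $u^-v^+$ if $u^-$ is free and $s_M(v^+)>0$. Since $\Prob(s_M(v^\pm)>0)\ge f^\pm/|w|$, the expected increase of $\Psi$ is at least
\[
\frac{F^+f^-+F^-f^+}{n|w|}-O(1/|w|).
\]

Changing one capacity by one changes $f^\pm$ by at most one. When the capacity is lowered, $f^\pm$ drops by at most one by Lemma~\ref{lem:exchange}(b). When it is raised, the same holds because at most one augmentation restores maximality. By the Efron--Stein inequality, $f^\pm(c_r)$ has variance $O(n)$. As $F^\pm\le n$, we get $\E[F^\pm f^\mp]\ge\E F^\pm\,\E f^\mp-O(n^{3/2})$. The lemma now follows from~\eqref{eq:deriv}.
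\end{proof}

\subsection{Proof Overview}
By Lemma~\ref{lem:trend}, if $r(t)$ decreases at a rate no greater than the current speed, then $\Phi(G_t,r(t))$ has drift at least $-o(n)$. We start with enough pendant edges to make $\Phi\ge2n$, and withdraw them as the real edges arrive. When $r$ is close to $0$, the graph itself has an almost perfect $\two$-matching. It therefore suffices to bound the speed from below.

The strategy has three \textbf{stages}. In Section~\ref{sec:mindeg} the circles go to vertices of minimum degree, until time
\[
t_2=L+\ln(1+L)<1.21974,\qquad\text{where }L=\ln2 .
\]
In Section~\ref{sec:slack} they go to vertices with slack in a maximum $\two$-matching, and this stage takes time at most $0.3801+o(1)$. In Section~\ref{sec:clean} we build a Hamiltonian cycle in $o(n)$ further rounds. A.a.s.\ fewer than $2n$ rounds are played by time $1.6$, so the edge bound in Lemma~\ref{lem:trend} holds throughout.

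\subsection{A Minimum-Degree Algorithm}\label{sec:mindeg}
Until time $t_2$, the circle is a uniformly random vertex of minimum degree, chosen independently of the square. Call a vertex of degree one a \textbf{leaf}. The differential equation method~\cite{Wormald} shows, as in~\cite{BHK}, that a.a.s.\ the proportions of isolated vertices and of leaves are within $o(1)$ of
\begin{equation}\label{eq:degrees}
n_0(t)=2e^{-t}-1\quad(0\le t\le L),\qquad n_1(t)=(1+L)e^{L-t}-1\quad(L\le t\le t_2),
\end{equation}
respectively. Indeed, $n_0'=-1-n_0$ and $n_1'=1+n_0-n_1$ before time $L$, and $n_1'=-1-n_1$ afterwards. The last isolated vertex disappears at time $L+o(1)$, and the maximum degree is a.a.s.\ $O(\log n)$.

Given $c_r$, call a vertex $b$ \textbf{loose} if $\deg(b)\le c_r(b^-)$. A leaf $v$ with neighbour $a$ is \textbf{released} if $a$ has at least $c_r(a^+)$ loose neighbours other than $v$. This event is independent of $c_r(v^-)$. Let $\rho(G,r)$ be its probability, averaged over the leaves of $G$. The next lemma is proved in Appendix~\ref{app:leaves}.

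\begin{lemma}[Released Leaves]\label{lem:leaves}
Fix $t\in(L,t_2)$ and $r\in[0,0.61]$, and let $m=r+t-L$.
\begin{enumerate}
\item[(i)] If $0.43\le m\le0.748$, then a.a.s.\ $\rho(G_t,r)\ge1/5$.
\item[(ii)] If $0.608\le m\le0.748$, then a.a.s.\ $\rho(G_t,r)\ge(1+r)/5$.
\end{enumerate}
\end{lemma}

\begin{lemma}[End of the First Stage]\label{lem:stage1}
A.a.s.\ $\Phi(G_{t_2},0.2205)\ge2n-o(n)$ and $\Phi(G_{t_2},0)\ge1.811n$.
\end{lemma}

\begin{proof}
Before time $L$, let $w$ be the indicator of the isolated vertices. Its speed is $\Prob(c_r(a)\ge1)=(1+r)e^{-r}$.

After time $L$, generate the circle by first drawing a uniformly random set $W$ of $\lceil n^{2/3}\rceil$ leaves, and let $w$ be its indicator. We claim that the speed, averaged over $W$, is at least
\begin{equation}\label{eq:leafspeed}
e^{-r}\big(1+r\rho(G_t,r)\big)-o(1).
\end{equation}
In expectation only $o(|W|)$ members of $W$ share a neighbour with another member, and we ignore them. Take a maximum $c_r$-matching $M$, and let $v\in W$ have neighbour $a$. If $c_r(v^-)=2$, then $v^-$ has slack. Suppose that $c_r(v^-)=1$, that $v$ is released, and that $a^+v^-\in M$. Then $a$ has a loose neighbour $b\ne v$ with $a^+b^-\notin M$, and we may replace $a^+v^-$ by $a^+b^-$. The vertex $b$ is not in $W$, so these replacements can all be made together. This proves~\eqref{eq:leafspeed}.

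On the empty graph, $\Phi=2n\big(2-(2+r)e^{-r}\big)$. This is at least $2n$ for $r=1.1462$, and at least $1.8117n$ for $r=1.013$. We follow two schedules $r(t)$, in which $r$ is held constant whenever it reaches its target early.
\begin{itemize}
\item During $[0,L]$, lower $r$ from $1.1462$ to $0.6085$ at rate $(1+r)e^{-r}$. During $[L,t_2]$, lower it to $0.2205$ at rate $e^{-r}(1+r(1+r)/5)$.
\item During $[0,L]$, lower $r$ from $1.013$ to $0.4385$ at rate $(1+r)e^{-r}$. During $[L,t_2]$, lower it to $0$ at rate $e^{-r}(1+r/5)$.
\end{itemize}
By \eqref{eq:int1} and \eqref{eq:int2}, all four targets are reached in time. All the rates are at most $1$, so $m=r+t-L$ is non-decreasing on $[L,t_2]$. It stays in $[0.608,0.748]$ in the first schedule and in $[0.43,0.53]$ in the second.

By \eqref{eq:degrees}, \eqref{eq:leafspeed} and Lemmas~\ref{lem:trend} and~\ref{lem:leaves}, at each fixed $t\in(0,t_2)\setminus\{L\}$ the drift of $\Phi(G_t,r(t))$ is a.a.s.\ at least $-o(n)$. It is always at least $-2n$. By Fubini's theorem its integral is a.a.s.\ at least $-o(n)$, and the lemma follows.
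\end{proof}

\subsection{A Slack-Greedy Algorithm}\label{sec:slack}
Fix a small $\eps>0$. For the current graph $G$, define $\delta$ by $\nu(\tG,\two)=(2-\delta)n$. Apply Lemma~\ref{lem:exchange}(a) to a maximum $\two$-matching of $\tG$ and its mirror image. This gives a maximum $\two$-matching $M$ with
\[
s_M(v^+)=s_M(v^-)=:w(v)\quad\text{for all }v,\qquad |w|=\delta n .
\]
In the second stage, the player recomputes $M$ in every round and chooses the circle $v$ with probability $w(v)/|w|$. The stage stops when $\delta\le3\eps$.

The next lemma holds for every graph. Put $h=h(r)=r^2e^{-2r}$.

\begin{lemma}[Speed]\label{lem:speed}
If $\delta>0$, then there is $d=d(G)\in[0,1]$ such that, for all $r\ge0$,
\begin{enumerate}
\item[(i)] $\partial_r\Phi(G,0)\ge2dn$;
\item[(ii)] $\sigma(w,r)\ge\sigma_1:=1-rd/\delta$;
\item[(iii)] if $\Phi(G,r)\le2n$, then $\sigma(w,r)\ge\sigma_2:=\dfrac12+\dfrac{(2-\delta-d)h}{2\delta}$.
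\end{enumerate}
\end{lemma}

\begin{proof}
Let $\deg_X(a)$ be the number of neighbours of $a$ in $X$. By the max-flow min-cut theorem, for any capacities $c$,
\begin{equation}\label{eq:hall}
\sum_vc(v^-)-\nu(\tG,c)=\max_{X\subseteq[n]}\Big\{\sum_{v\in X}c(v^-)-\sum_{a\in[n]}\min\{c(a^+),\deg_X(a)\}\Big\}.
\end{equation}
The expression in braces is supermodular in $X$. So for $c=\two$ there is a maximizer $D$ contained in all maximizers. Let $d=|D|/n$.

(i) Let $v\in D$. Lowering the capacity of $v^-$ from $2$ to $1$ lowers the maximum in~\eqref{eq:hall} by one, so $\nu$ is unchanged. Hence $v^-$ is free, and by symmetry so is $v^+$. Now use~\eqref{eq:deriv}.

(ii) Start from $M$ and lower the capacities from $\two$ to $c_r$, one unit at a time, using Lemma~\ref{lem:exchange}(b). First treat the vertices $v^-$ with $v\notin D$. These steps never add slack on the $-$ side. By~\eqref{eq:hall} with $X=D$, the total slack on that side stays at least $\delta n$, so they remove none either. Next treat the vertices $v^-$ with $v\in D$; each step removes at most one unit. Finally treat the $+$ side, which removes no slack from the $-$ side. Hence $f^-\ge\delta n-\sum_{v\in D}\Pi(v^-)$, and (ii) follows.

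(iii) Let $A=\{a:\deg_D(a)\ge2\}$ and $K=\{a^+:a\in A\}\cup\{v^-:v\notin D\}$. Let $e_0$ be the number of edges of $\tG$ with no end in $K$. Taking $X=D$ in~\eqref{eq:hall} gives $|M|=2|K|+e_0$.

Each $v\in D$ has at most one neighbour outside $A$, since otherwise $D\setminus\{v\}$ would also be a maximizer. So $e_0\le dn$, and the set $E_0$ of edges of $M$ that meet $K$ satisfies $|E_0|\ge(2-\delta-d)n$. For every $P\subseteq E_0$,
\[
\nu(\tG,\two-\deg_P)\le2|K|-|P|+e_0=|M\setminus P| .
\]
Thus $M\setminus P$ is a maximum $(\two-\deg_P)$-matching. It has slack $w$ on both sides, and $\Psi(G,\two-\deg_P)=(2-\delta)n+|P|$.

Suppose that $\deg_P\le\Pi$. Lower the capacities further, down to $c_r$, using Lemma~\ref{lem:exchange}(b). A unit of slack is lost precisely at the steps where $\Psi$ rises by one. Therefore
\begin{equation}\label{eq:survive}
f^++f^-\ge2\delta n-\big(\Psi(G,c_r)-(2-\delta)n-|P|\big)=\delta n+|P|+2n-\Psi(G,c_r).
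\end{equation}

It remains to choose $P$. As $E_0$ is a union of paths and even cycles, it splits into two matchings $E',E''$ with $|E'|\ge|E''|$. Put an edge of $E'$ into $P$ if both its ends have a pendant edge, and mark one pendant edge at each end as used. Then put an edge of $E''$ into $P$ if both its ends have an unused pendant edge.

Let $p=1-e^{-r}$. An edge of $E'$ is taken with probability $p^2$. Each end of an edge of $E''$ has an unused pendant edge with probability at least $p(1-re^{-r})$. These two events are independent, because $\tG$ is simple and bipartite. Since $p\ge re^{-r/2}$ and $1-re^{-r}\ge e^{-r}$,
\[
\E|P|\ge|E_0|\,p^2\,\frac{1+(1-re^{-r})^2}{2}\ge|E_0|\,p^2(1-re^{-r})\ge|E_0|\,h .
\]
Taking expectations in~\eqref{eq:survive} proves (iii).
\end{proof}

Part (iii) always gives speed at least $1/2$, and gives more when $\delta$ is small. By parts (i) and (ii), either $\delta$ falls quickly or the speed is high. We combine these facts in one function.

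\begin{lemma}[Length of the Second Stage]\label{lem:stage2}
A.a.s.\ the second stage stops before time $1.5999$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stage1}, a.a.s.\ $\delta\le0.189$ from time $t_2$ on. Set $r(t_2)=0.2205$, and let $r$ decrease at rate $\bar\sigma=\max\{\sigma_1,\sigma_2\}$. We follow the process until the stage stops, or $r=\eps$, or the time is $1.5999$.

We first claim that a.a.s.\ $\Phi(G_t,r(t))\ge2n-o(n)$ throughout. This holds at time $t_2$, and $\Phi$ never jumps downwards. While $\Phi\le2n$, its drift is at least $-o(n)$ by Lemmas~\ref{lem:trend} and~\ref{lem:speed}. To get the claim at time $t$, integrate from the last moment up to $t$ at which $\Phi\ge2n$, or from $t_2$ if there is none. By~\eqref{eq:deriv}, the claim gives $\delta\le2r+o(1)$. So $r$ does not reach $\eps$ while the stage is running.

Since $\sigma(w,0)=1$, Lemmas~\ref{lem:trend} and~\ref{lem:speed}(i) show that $\delta$ has drift at most $-2d+o(1)$. Define
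\[
V=1.44\,r^{0.8}e^{0.2r}\delta^{0.1},\qquad \lambda=0.8+0.2r,\qquad \mu=0.61+0.4r .
\]
As $V$ is increasing and concave in $\delta$, its drift is at most
\begin{equation}\label{eq:Vdrift}
-\frac Vr\Big(\lambda\bar\sigma+0.2\,\frac{rd}{\delta}\Big)+o(1).
\end{equation}
We have $0\le\mu\le\lambda$, so
\[
\lambda\bar\sigma\ge(\lambda-\mu)\sigma_1+\mu\sigma_2=0.495-\frac{\mu h}2+\frac{\mu h}{\delta}-\frac{rd}{\delta}\Big(\lambda-\mu+\frac{\mu h}{2r}\Big).
\]
Using $e^{-2r}\le1/(1+2r)$, the last bracket is at most
\[
0.19-0.2r+\frac{(0.305+0.2r)r}{1+2r}=0.2-\frac{0.01-0.085r+0.2r^2}{1+2r}\le0.2,
\]
since the quadratic has negative discriminant. The terms involving $d$ can therefore be dropped from~\eqref{eq:Vdrift}. By the weighted AM--GM inequality,
\[
\frac Vr\Big(0.495-\frac{\mu h}2+\frac{\mu h}\delta\Big)\ge1.44\,g(r),\qquad
g(r):=\Big(\frac{0.495-\mu h/2}{0.9}\Big)^{0.9}(10\mu)^{0.1}.
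\]
On $[0,0.2205]$ the function $\mu h$ is convex. So $g$ is a weighted geometric mean of positive concave functions, and hence concave. Its values at the endpoints are $0.6996\ldots$ and $0.6950\ldots$, and both exceed $1/1.44=0.6944\ldots$.

Thus $V$ has drift at most $-1+o(1)$, and its jumps are $O(1/n)$ for fixed $\eps$. At time $t_2$,
\[
V\le1.44\cdot0.2205^{0.8}\,e^{0.0441}\cdot0.189^{0.1}<0.3801 .
\]
As $V\ge0$ and $t_2+0.3801<1.5999$, the lemma follows.
\end{proof}

\subsection{A Clean-up Algorithm}\label{sec:clean}
A \textbf{path cover} is a family of disjoint paths, possibly single vertices, that covers $[n]$. The next two lemmas are proved in Appendix~\ref{app:proofs}.

\begin{lemma}[Rounding]\label{lem:round}
When the second stage stops, a.a.s.\ the graph has a path cover with $O(\eps n)$ paths. The implicit constant is absolute.
\end{lemma}

\begin{lemma}[Clean-up]\label{lem:clean}
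Given a path cover with $o(n)$ paths, the player can a.a.s.\ build a Hamiltonian cycle in $o(n)$ further rounds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemmas~\ref{lem:stage2} and~\ref{lem:round} hold for every small fixed $\eps$, and hence for some $\eps=\eps(n)$ that tends to $0$ slowly enough. So a.a.s.\ after at most $(1.5999+o(1))n$ rounds there is a path cover with $o(n)$ paths. By Lemma~\ref{lem:clean}, $\tau_{\HAM}\le1.5999$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
We now bound the gain from one edge from above, and we work in $G$ itself instead of its double cover. For $0\le y\le x\le1$, give the vertices independent capacities with
\[
\Prob(c(v)\ge1)=x,\qquad\Prob(c(v)=2)=y,
\]
and let $N(G;x,y)=\E\,\nu(G,c)$. For $k\in\{1,2\}$, let $\alpha_k(u)$ be the probability that $u$ is free when $c(u)$ is set to $k$. Raising $c(u)$ from $k-1$ to $k$ increases $\nu$ by $1-\alpha_k(u)$ in expectation. Hence
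\begin{equation}\label{eq:partials}
\partial_xN=\sum_u(1-\alpha_1(u)),\qquad\partial_yN=\sum_u(1-\alpha_2(u)),\qquad
\Prob(u\text{ is free})=(x-y)\alpha_1(u)+y\alpha_2(u).
\end{equation}

\begin{lemma}\label{lem:oneedge}
If $y\le x^2$, then for every graph $G$ and all vertices $u,v$,
\[
N(G+uv;x,y)-N(G;x,y)\le x\,\Prob(u\text{ is free in }G).
\]
\end{lemma}

\begin{proof}
We may assume that $uv$ is a new edge. Condition on all capacities except $c(v)$. Let $I\subseteq\{1,2\}$ be the set of values of $c(v)$ for which adding $uv$ increases $\nu$, necessarily by one.

If $k\in I$, then with $c(v)=k$ some maximum $c$-matching of $G$ has positive slack at both $u$ and $v$. It remains a maximum $c$-matching when $c(v)=k-1$. So $u$ is free both when $c(v)=k$ and when $c(v)=k-1$. The non-trivial cases are as follows.
\begin{itemize}
\item If $I=\{1,2\}$, the expected gain is $x$, and $u$ is always free.
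\item If $I=\{1\}$, the expected gain is $x-y\le x(1-y)$, and $u$ is free with probability at least $1-y$.
\item If $I=\{2\}$, the expected gain is $y\le x^2$, and $u$ is free with probability at least $x$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:schedule}
Let $x,y:[0,T]\to[0,1]$ be continuous and piecewise continuously differentiable, with
\[
y\le x^2,\qquad y'=xy,\qquad x'\ge x(x-y).
\]
Then for every strategy, a.a.s.
\[
N\big(G_T;x(T),y(T)\big)\le\big(x(T)+y(T)-x(0)-y(0)\big)n+o(n).
\]
\end{lemma}

\begin{proof}
Each vertex $u$ receives squares at rate $1$, and Lemma~\ref{lem:oneedge} applies to whichever circle the player chooses. By~\eqref{eq:partials}, the drift of $N(G_t;x(t),y(t))$ is at most
\[
n(x'+y')-\big(x'-x(x-y)\big)\sum_u\alpha_1(u)-(y'-xy)\sum_u\alpha_2(u)\le n(x'+y').
\]
Moreover, $N=0$ on the empty graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
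Fix $r_0\in(0,r^*)$. In the first part of the schedule, put
\[
x=\frac{(1.1+r)e^{-r}}{1.21},\qquad y=\frac{e^{-r}}{1.21},
\]
and let $r$ decrease from $r_0$ to $0$ at rate $x$. Then $y'=xy$ and $x'=x(x-y)$. The condition $y\le x^2$ reads $1.21e^r\le(1.1+r)^2$, and it holds on $[0,1]$ because $e^r\le1+1.8r$ there.

This part ends with $x=10/11$ and $y=x^2$. In the second part, keep $y=x^2$ and let $x'=x^2/2$ until $x=1$, which takes time $1/5$. Here $y'=xy$, and $x'\ge x(x-y)$ because $x\ge1/2$. The total time is
\[
T_0=\frac15+1.21\int_0^{r_0}\frac{e^r}{1.1+r}\,dr .
\]

Since $r_0<r^*$, we have $x(0)+y(0)=(2.1+r_0)e^{-r_0}/1.21>1$. By Lemma~\ref{lem:schedule}, a.a.s.\ $\nu(G_{T_0},\two)=N(G_{T_0};1,1)<n$. So $G_{T_0}$ has no spanning $2$-regular subgraph. Given $T<\beta$, choose $r_0$ so that $T_0>T$; then a.a.s.\ more than $Tn$ rounds are played by time $T_0$. Finally, $r^*>0.9119$, so \eqref{eq:int3} gives $\beta>1.34$.
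\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
Let $T<1$, and apply Lemma~\ref{lem:schedule} with $y=0$ and $x(t)=1/(1+T-t)$. The matching number of $G_T$ is $N(G_T;1,0)$. A.a.s.\ it is at most $Tn/(1+T)+o(n)$, and $T/(1+T)<1/2$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
We have shown that $1.34<\tau_{\HAM}<1.6$. The exact value remains open, and we expect that neither bound is tight.

The two proofs estimate the same kind of quantity from opposite sides, namely how likely the best available circle is to have spare capacity. The lower bound allows the player, in every round, a circle as good as an isolated vertex. In the upper bound, Lemma~\ref{lem:speed}(iii) counts only pairs of pendant edges that are joined by one edge of $M$. Also, in the first two stages the circle does not depend on the square. It should be better to save isolated vertices and leaves for the squares that are most likely to be free.

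It would also be interesting to know whether $\tau_{\HAM}$ equals the corresponding constant for containing a $2$-factor. Both of our bounds apply to both properties.

\appendix

\section{Proofs of Lemmas~\ref{lem:exchange}, \ref{lem:round} and~\ref{lem:clean}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $M$ and $M'$ be maximum $c$-matchings. At each vertex, pair edges of $M\setminus M'$ with edges of $M'\setminus M$ as far as possible. This splits $M\triangle M'$ into alternating trails. Switching any set of these trails gives a $c$-matching, since every degree stays between its values in $M$ and $M'$. By maximality every trail has even length, so the two ends of an open trail lie on the same side. For (a), switch in $M$ the trails that end on the second side.

For (b), keep $M$ if $s_M(a)>0$. If $s_M(a)=0$ and $a$ is free, choose $M'$ with positive slack at $a$, and switch one trail that ends at $a$. If $a$ is not free, then $\nu(H,c')=|M|-1$, and we delete an edge of $M$ at $a$.
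\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call a round \emph{spread} if, given the past, no vertex is the circle with probability more than $2/(\eps n)$. Every round of the second stage is spread. By~\eqref{eq:degrees}, a.a.s.\ all but $O(\eps n)$ rounds of the first stage are spread.

A given pair is joined in a given spread round with conditional probability at most $4/(\eps n^2)$. So the expected number of $k$-cycles formed by the spread rounds among the first $2n$ rounds is at most $(8/\eps)^k$. Hence a.a.s.\ there are $o(n)$ such cycles of length at most $1/\eps$. It follows that every family of vertex-disjoint cycles in $G$ has $O(\eps n)$ members.

Let $M$ be a $\two$-matching of $\tG$ with $|M|\ge(2-3\eps)n$. Let $E_j$ be the set of edges of $G$ with exactly $j$ lifts in $M$, so that $2\deg_{E_2}+\deg_{E_1}\le4$. If a component of $E_1$ has vertices of odd degree, split it into open trails so that each such vertex is the end of exactly one trail. Otherwise, take a closed Euler trail. Keep every other edge of each trail, starting with the first, but omit the last edge of a closed trail of odd length.

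Each vertex keeps at most $\lceil\deg_{E_1}/2\rceil$ edges, so the kept edges together with $E_2$ form a $\two$-matching of $G$. The closed trails are vertex-disjoint and each contains a cycle. So this $\two$-matching has at least $|M|/2-O(\eps n)=n-O(\eps n)$ edges. Deleting one edge from each of its $O(\eps n)$ cycles gives the path cover.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
We use \cite[Lemma~2.5]{GMP}, which states the following. If $0<\eta=\eta(n)<1/1000$ and the graph has a path on $(1-\eta)n$ vertices, then some strategy a.a.s.\ builds a Hamiltonian cycle in $O(\sqrt\eta\,n+n^{3/4}\log^2n)$ further rounds. It therefore suffices to build a path on $n-o(n)$ vertices in $o(n)$ rounds.

Suppose that the cover has at most $\gamma n$ paths, where $n^{-1/2}\le\gamma=o(1)$, and let $\ell=\lceil\gamma^{-1/2}\rceil$. Call a path \emph{long} if it has more than $\ell$ vertices, and call its first $\ell$ vertices its \emph{head}. The short paths and the heads together contain at most $\ell\gamma n=o(n)$ vertices.

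Take one long path as the current path. Whenever a square lands in the head of an unused long path, join the square to an end of the current path, and append the part of that long path from the square onwards. After $\lceil\gamma^{1/4}n\rceil$ rounds, the expected number of vertices on unused long paths is at most $n\exp(-\gamma^{-1/4})=o(n)$. Markov's inequality finishes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:leaves}}\label{app:leaves}

\subsection{The Local Limit}
Assume the estimates~\eqref{eq:degrees}. At time $s$, a given pair $(a,b)$ becomes a square and its circle at rate $(1+o(1))/(n\,n_j(s))$ if $b$ has the current minimum degree $j$, and at rate $0$ otherwise. These rates do not otherwise depend on the graph. So the probability that boundedly many given vertices have prescribed histories is asymptotically a product. It has one factor for each vertex and a factor $1/n$ for each edge between them.

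Summing over the vertices gives the limit law of a ball of fixed radius around a random vertex. The same calculation for two disjoint balls, with Chebyshev's inequality, shows that averages of bounded local functions converge in probability. The rates are unbounded near time $L$, but the rounds in $[L-\eta,L+\eta]$ meet a proportion of balls that tends to $0$ with $\eta$, so they can be neglected.

In the limit, a vertex receives squares at rate $1$ and has two independent \textbf{deadlines}. The first, $\theta_1$, has density $e^s$ on $[0,L]$. The second, $\theta_2$, has density $e^{s-L}/L$ on $[L,t_2]$. Their hazard rates are $1/n_0$ and $1/n_1$. The vertex receives a circle at $\theta_1$ if it is then isolated, and at $\theta_2$ if it is then a leaf. A square at time $s$ leads to an independent vertex conditioned to receive a circle at time $s$. A circle at time $s$ leads to an independent vertex with a square inserted at time $s$. Thus $\rho(G_t,r)$ converges in probability to the probability $\rho$ that a leaf is released in this model.

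\subsection{A Formula for the Released Leaves}
Let $S=t+r=L+m$, and regard the pendant edges at a vertex as extra squares arriving in $(t,S]$. A neighbour $b$ of $a$ is loose if and only if it has at most one edge other than $ab$, counting the extra squares. Put $\chi(z)=(1+z)e^{-z}$ and $\phi=1-\chi$, so that $\phi(z)$ is the probability that a Poisson variable of mean $z$ is at least $2$. Let
\[
\kappa=\E\big[(S-\theta_2)\mathbf 1_{\theta_2\le t}\big],\qquad\text{so that}\qquad e^{-S}\kappa=\frac{\chi(r)-\chi(m)}{2L}.
\]

Let $p(s)$ be the probability that the circle of an edge created at time $s$ is loose. If $s>L$, that vertex must receive no later square. If $s<L$, it may also receive exactly one later square, provided that no circle arrives before it. Hence
\[
p(s)=e^{s-S}(1+S-s-\kappa)\quad(0\le s<L),\qquad p(s)=e^{s-S}\quad(L<s<t).
\]
Write $p_0=p(0)=\chi(S)-e^{-S}\kappa$, and note that $p(s)\le e^sp_0$ for $s<L$.

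Let $q(s)$ be the probability that the square of an edge created at time $s<L$ is loose. If that vertex has $\theta_1>s$, the probability is $p_0$. If $\theta_1<s$, it must have no other square, or exactly one which precedes $\theta_1$. Hence
\[
q(s)=(2-e^s)p_0+\int_0^se^{\theta}(1+\theta)e^{-S}\,d\theta=(2-e^s)p_0+se^{s-S}.
\]

For a vertex $a$, add $\Pi(a^+)$ to the number of its squares in $(s,t)$ that lead to loose vertices. This count is Poisson with mean
\[
\Lambda(s)=r+\int_s^tp(z)\,dz .
\]

Now let $v$ be a leaf at time $t$, with neighbour $a$. Its edge was created at some time $s<L$, and there are two cases.
\begin{itemize}
\item With density $(2-e^s)/(2L)$, the square was $v$. Then $a$ had no square before $s$, so $v$ is released with probability at least $\phi(\Lambda(s))$.
\item With density $e^s/(2L)$, the square was $a$. The other squares of $a$ form a Poisson process, and the count above is at least $2$ with probability $\phi(\Lambda(0))$. Moreover, $a$ received a circle at time $s'<s$ with density $e^{s'}e^{-s'}=1$. In that event it had no square before $s'$, and $v$ is also released if the count is exactly $1$ and the square of that edge is loose.
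\end{itemize}
Since $\int_{s'}^Le^s\,ds=2-e^{s'}$, we obtain
\[
\rho\ge\frac{\phi(\Lambda(0))}{2L}+\frac1{2L}\int_0^L(2-e^s)\Big(\phi(\Lambda(s))+q(s)\Lambda(s)e^{-\Lambda(s)}\Big)ds .
\]

Let $k$ be the minimum of $\Lambda(s)e^{-\Lambda(s)}$ on $[0,L]$. We have $\phi'\le1/e$ and $\Lambda(0)-\Lambda(s)\le p_0(e^s-1)$. The integrals of $2-e^s$, $(2-e^s)^2$, $(2-e^s)se^s$ and $(2-e^s)(e^s-1)$ over $[0,L]$ are $2L-1$, $4L-\frac52$, $2L-\frac54$ and $\frac32-2L$, respectively. Therefore
\begin{equation}\label{eq:rho}
\rho\ge\phi(\Lambda(0))+(0.1966\,k-0.0302)\,p_0+0.0983\,k\,e^{-S}.
\end{equation}

\subsection{Proving Lemma~\ref{lem:leaves}}
Direct integration gives $\Lambda(L)=r+e^{-r}-e^{-m}\ge1-e^{-m}$ and $\Lambda(0)=A(r)+B(m)$, where
\[
A(r)=r+e^{-r}-\frac{\chi(r)}{2L},\qquad B(m)=\frac{(m-L)e^{-m}}2+\frac{\chi(m)}{2L}.
\]
The function $A$ is increasing and convex on $[0,1]$. We have $A(0)>0.278$, and the tangent at $r=0.43$ gives $A(r)\ge0.172+0.55r$. The derivative of $B$ is $\frac12e^{-m}(1+1/L)(L-m)$, so $B$ is unimodal with its maximum at $L$. Also
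\[
B(0.43)>0.585,\qquad B(0.608)>0.608,\qquad B(0.748)>0.608 .
\]
Throughout the range of the lemma, $\Lambda(0)\le A(0.61)+B(L)<1.2$, and
\[
e^{-S}>0.236,\qquad p_0\ge\chi(L+0.748)-\frac{1-\chi(0.748)}{2L}>0.45 .
\]
Since $\phi'\le1/e$, for $0\le z\le1.2$ we have $\phi(z)\ge\phi(1.2)-(1.2-z)/e\ge z/e-0.1041$.

In case (i), $\Lambda(s)\in[0.349,1.2]$ for $s\in[0,L]$, so $k>0.24$. The last two terms of~\eqref{eq:rho} are then positive, and
\[
\rho\ge\frac{0.278+0.585}{e}-0.1041>0.21 .
\]
In case (ii), $\Lambda(s)\in[0.455,1.2]$ for $s\in[0,L]$, so $k>0.288$. The last two terms of~\eqref{eq:rho} sum to more than $0.018$, and
\[
\rho\ge\frac{0.78+0.55r}{e}-0.1041+0.018>0.2008+0.2r .
\]
Both bounds exceed the claimed values by a positive constant, which proves the lemma.\qed

\section{Numerical Estimates}\label{app:num}
Each value below is accurate to within $10^{-4}$. Simpson's rule with four subintervals is enough to check this, since the fourth derivative of each integrand is less than $6$ in absolute value on its interval. The integrals
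\begin{equation}\label{eq:int1}
\int_{0.6085}^{1.1462}\frac{e^r\,dr}{1+r}\approx0.69287,\qquad
\int_{0.4385}^{1.013}\frac{e^r\,dr}{1+r}\approx0.69274
\end{equation}
are less than $L=0.69314\ldots$. The integrals
\begin{equation}\label{eq:int2}
\int_{0.2205}^{0.6085}\frac{e^r\,dr}{1+r(1+r)/5}\approx0.52631,\qquad
\int_{0}^{0.4385}\frac{e^r\,dr}{1+r/5}\approx0.52596
\end{equation}
are less than $t_2-L=0.52658\ldots$. Finally,
\begin{equation}\label{eq:int3}
\int_0^{0.9119}\frac{e^r\,dr}{1.1+r}\approx0.94234 .
\end{equation}

\end{document}
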